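# An integrable semi-discretization of the Davey–Stewartson system of the first type: global solutions and convergence uniform in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchida (arXiv:1904.07924, arXiv:2007.10382) constructed integrable semi-discretizations for two of the three types of the Davey–Stewartson system. We treat the remaining type, Davey–Stewartson II, in both its focusing and defocusing versions. Our semi-discrete system is a real form of the (2+1)-dimensional Ablowitz–Ladik lattice in which complex conjugation exchanges the two shifts. We solve its initial-value problem globally in time by a nonlinear Fourier transform on $\mathbb Z\times\mathbb R$, on the whole phase space in the defocusing case and for small data in the focusing case. For Schwartz data (small in the focusing case), the semi-discrete and continuous solutions differ by at most a constant times the lattice spacing, uniformly in space and for all time.

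## 1 Introduction

The integrable Davey–Stewartson system [1] comes in three types. In the numbering of [3], the second and third types have a hyperbolic equation for the mean field. Tsuchida [2, 3] found two integrable semi-discretizations of them, that is, discretizations of one spatial variable. Both spatial variables were discretized earlier in [4, 5]. The papers [2, 3] expressly leave out the first type, usually called Davey–Stewartson II:
$$
\mathrm iq_t+q_{xx}-q_{yy}+\varphi q=0,\qquad \varphi_{xx}+\varphi_{yy}=2\sigma\left[(|q|^2)_{xx}-(|q|^2)_{yy}\right].\tag{1.1}
$$
It is focusing for $\sigma=1$ and defocusing for $\sigma=-1$.

Put $\partial=\partial_x-\mathrm i\partial_y$ and $\bar\partial=\partial_x+\mathrm i\partial_y$, and denote complex conjugation by an asterisk. Then (1.1) is the case $a=1/2$, $\varphi=F+F^*$ of
$$
\mathrm iq_t+a(\partial^2q+2Fq)+a^*(\bar\partial^2q+2F^*q)=0,\qquad \bar\partial F=\sigma\partial|q|^2,\tag{1.2}
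$$
where $a$ is a nonzero complex constant. This system is built from the two elementary flows
$$
q_{t_1}=\partial^2q+2Fq,\quad r_{t_1}=-\partial^2r-2Fr,\quad\bar\partial F=-\partial(qr),\tag{1.3}
$$
$$
q_{t_2}=-\bar\partial^2q-2\bar Fq,\quad r_{t_2}=\bar\partial^2r+2\bar Fr,\quad\partial\bar F=-\bar\partial(qr),\tag{1.4}
$$
by setting $\partial_t=\mathrm ia\partial_{t_1}-\mathrm ia^*\partial_{t_2}$, $r=-\sigma q^*$ and $\bar F=F^*$.

In [2, 3] the lattice runs along a real characteristic direction of the linear problem. For (1.2) there is no such direction. We therefore combine the step in $x$ with an imaginary shift in $y$, of the kind that occurs for the intermediate long wave equation [6]. This gives three results.

1. A semi-discretization of (1.2) with a single complex dynamical field and a Lax pair, for both signs of $\sigma$ (Proposition 3.1).
2. An exact linearization of this system, which yields existence and uniqueness of global solutions, commutativity of the flows and a Plancherel identity (Theorem 4.1).
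3. Convergence of its solutions to those of (1.2), with an error $O(\Delta)$ uniformly in $t\in\mathbb R$, where $\Delta$ is the lattice spacing (Theorem 5.1).

In the focusing case, the last two results require small data. By comparison, [2, 3, 5] take the continuous limit in the equations only and do not treat the initial-value problem.

The unreduced lattice and its Lax pair in section 2 are due to Tsuchida and Dimakis [5], who extended the work of Gegenhasi, Hu and Levi [4]. With the two real shifts used in [5], conjugation can be imposed only after a nonlocal change of variables, and it leads to the other two types. A different discrete system related to (1.1), for the Schwarzian form of the hierarchy, was studied by Konopelchenko and Schief [7]. Our transform is modelled on the continuous one of Fokas–Ablowitz [8] and Beals–Coifman [9], developed further in [10, 11, 12]. To our knowledge, the real form (3.1) and the two theorems are new.

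Sections 2 and 3 derive the system. Section 4 solves the initial-value problem, section 5 proves convergence, and section 6 states the limitations.

## 2 Semi-discretizations of the two elementary flows

### 2.1 The linear problem

For functions $h_n(y)$ with $n\in\mathbb Z$, define
$$
Sh_n(y)=h_{n+1}(y-\mathrm i\Delta),\quad\bar Sh_n(y)=h_{n+1}(y+\mathrm i\Delta),\quad D=\frac{S-1}{\Delta},\quad\bar D=\frac{\bar S-1}{\Delta}.
$$
A shift acts only on the symbol or bracket that follows it. In sections 2 and 3, functions are analytic in a sufficiently wide strip, and $h^*$ is the analytic continuation of the conjugate taken for real $y$. Section 4 removes the analyticity assumption.

The two shifts commute and respect products. The operator $S\bar S$ is the translation $n\to n+2$, and
$$
(Sh)^*=\bar Sh^*.\tag{2.1}
$$
With $x=n\Delta$, we have $D\to\partial$ and $\bar D\to\bar\partial$ as $\Delta\to0$. Our linear problem is
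$$
\bar D\psi=q\phi,\qquad D\phi=r\psi.\tag{2.2}
$$
It can be read as a jump problem in the plane. The function
$$
\Phi(x+\mathrm iy)=\psi_n\bigl(y+\mathrm i(n\Delta-x)\bigr),\qquad(n-1)\Delta<x\le n\Delta,\tag{2.3}
$$
is holomorphic between the lines $x=n\Delta$ and jumps by $\Delta q_n\phi_n$ across them.

### 2.2 Semi-discretization of the flow (1.3)

Let $W=1-\Delta^2qr$. With auxiliary functions $u$ and $v$, consider the time evolution
$$
\Delta^2\psi_{t_1}=S\psi+(u-2)\psi+vS^{-1}\psi,\qquad\Delta\,\phi_{t_1}=(S^{-1}r)\psi-vrS^{-1}\psi.\tag{2.4}
$$

**Proposition 2.1** (cf. [5]). *The systems (2.2) and (2.4) are compatible when*
$$
\begin{cases}
\Delta^2q_{t_1}=Sq+(\bar Su-2)q+(\bar Sv)S^{-1}q,\\
\Delta^2r_{t_1}=-S^{-1}r-(u-2)r-S(vr),\\
\bar Su-u=\Delta^2(qS^{-1}r-rSq),\qquad(\bar Sv)S^{-1}W=vW.
\end{cases}\tag{2.5}
$$

To see this, differentiate (2.2) by means of (2.4), and eliminate $\bar S\psi$ and $S^{\pm1}\phi$ by means of (2.2). The result is
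$$
\begin{aligned}
\Delta^2(\bar D\psi-q\phi)_{t_1}={}&\left[Sq+(\bar Su-2)q+(\bar Sv)S^{-1}q-\Delta^2q_{t_1}\right]\phi\\
&+\Delta^{-1}\left[\bar Su-u-\Delta^2(qS^{-1}r-rSq)\right]\psi\\
&+\Delta^{-1}\left[(\bar Sv)S^{-1}W-vW\right]S^{-1}\psi,\\
\Delta^2(D\phi-r\psi)_{t_1}={}&-\left[\Delta^2r_{t_1}+S^{-1}r+(u-2)r+S(vr)\right]\psi.
\end{aligned}
$$
All the brackets vanish under (2.5). Equivalently, if $(\psi,\phi)$ solves (2.2) for every $t_1$, then the difference of the two sides of (2.4), solved for $(\psi_{t_1},\phi_{t_1})$, is again a solution of (2.2).

### 2.3 Semi-discretization of the flow (1.4)

The second time evolution is
$$
\Delta\,\psi_{t_2}=(\bar S^{-1}q)\phi-\bar vq\bar S^{-1}\phi,\qquad\Delta^2\phi_{t_2}=\bar S\phi+(\bar u-2)\phi+\bar v\bar S^{-1}\phi.\tag{2.6}
$$

**Proposition 2.2** (cf. [5]). *The systems (2.2) and (2.6) are compatible when*
$$
\begin{cases}
\Delta^2q_{t_2}=-\bar S^{-1}q-(\bar u-2)q-\bar S(\bar vq),\\
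\Delta^2r_{t_2}=\bar Sr+(S\bar u-2)r+(S\bar v)\bar S^{-1}r,\\
S\bar u-\bar u=\Delta^2(r\bar S^{-1}q-q\bar Sr),\qquad(S\bar v)\bar S^{-1}W=\bar vW.
\end{cases}\tag{2.7}
$$

This follows from Proposition 2.1, because (2.2) is invariant under the exchange $S\leftrightarrow\bar S$, $q\leftrightarrow r$, $\psi\leftrightarrow\phi$.

## 3 Semi-discretization of the Davey–Stewartson system of the first type

**Proposition 3.1.** *The combination $\partial_t=\mathrm ia\partial_{t_1}-\mathrm ia^*\partial_{t_2}$ of (2.5) and (2.7) admits the reduction $r=-\sigma q^*$, $\bar u=u^*$, $\bar v=v^*$. The reduced system is*
$$
\begin{cases}
\mathrm i\Delta^2q_t+a\left[Sq+(\bar Su-2)q+(\bar Sv)S^{-1}q\right]+a^*\left[\bar S^{-1}q+(u^*-2)q+\bar S(v^*q)\right]=0,\\
\bar Su-u=\sigma\Delta^2(q^*Sq-qS^{-1}q^*),\\
(\bar Sv)S^{-1}W=vW,\qquad W=1+\sigma\Delta^2qq^*.
\end{cases}\tag{3.1}
$$
*Its Lax pair consists of (2.2) and the same combination of (2.4) and (2.6).*

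Indeed, by (2.1), conjugation exchanges the constraints in (2.5) with those in (2.7). It also gives $r_{t_2}=-\sigma(q_{t_1})^*$ and $r_{t_1}=-\sigma(q_{t_2})^*$, so that $r_t=-\sigma(q_t)^*$. The compatibility identities are linear in the time derivative, so they hold for the combination.

Setting $u=\Delta^2F+O(\Delta^3)$ and $v=1+\Delta^2F+O(\Delta^3)$, we recover (1.2) from (3.1) as $\Delta\to0$.

For decaying $q$ we impose $u\to0$ and $v\to1$ at spatial infinity. Define
$$
g=\exp\left[(S-1)^{-1}\log W\right],\qquad f=Wg^*,\qquad u=\Delta\bar D^{-1}(qS^{-1}r-rSq).\tag{3.2}
$$
Then $Sg=Wg$ and $\bar Sg^*=f$, and $v=g^*/S^{-1}g^*$ solves the last constraint. Thus (3.1) becomes
$$
q_t=V(q):=\frac{\mathrm i}{\Delta^2}\Bigl\{a\left[Sq+fS^{-1}(q/f)+(\bar Su-2)q\right]+a^*\left[\bar S^{-1}q+g^{-1}\bar S(gq)+(u^*-2)q\right]\Bigr\}.\tag{3.3}
$$
Only two shifted quantities are needed here, namely $Sq$ and $\bar S(gq)$. Indeed, since $fg=(Sg)g^*$,
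$$
[\bar S^{-1}q]_n=[Sq]_{n-2},\quad S^{-1}r=-\sigma(\bar S^{-1}q)^*,\quad[S^{-1}(q/f)]_n=\frac{[\bar S(gq)]_{n-2}}{g_nf_{n-2}}.\tag{3.4}
$$

## 4 Solution of the initial-value problem

From now on $0<\Delta\le1$, $\epsilon=-\sigma$ and $r=\epsilon q^*$.

### 4.1 Function spaces and the main theorem

Let $Z=\mathbb C/(2\pi\mathrm i/\Delta)\mathbb Z$, with coordinate $p=\eta+\mathrm i\xi$ and area element $dp$. We write $|p|$ for the distance from the origin and $B(p)$ for the unit disc about $p$. Put $e_p=\mathrm e^{\mathrm i(\xi n\Delta+\eta y)}$ and
$$
h=\int_Z\hat h(p)e_p\,dp,\qquad\hat h(p)=\frac{\Delta}{4\pi^2}\sum_n\int h\,e_{-p}\,dy.
$$
We now define $S$, $\bar S$, $D^{-1}$ and $\bar D^{-1}$ as the Fourier multipliers $\mathrm e^{\Delta p}$, $\mathrm e^{-\Delta p^*}$, $c(p)$ and $c(-p^*)$, where
$$
c(p)=\frac{\Delta}{\mathrm e^{\Delta p}-1}.
$$
We have $c(p)=1/p+O(\Delta)$ uniformly on $|\xi|\le\pi/\Delta$. Moreover, $c(p)=O(\mathrm e^{-\Delta\eta})$ as $\eta\to+\infty$, and $c(p)\to-\Delta$ as $\eta\to-\infty$. By "$\Delta=0$" we mean the continuous case, with functions on $\mathbb R^2$, $Z=\mathbb C$ and $c(p)=1/p$.

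For functions on $Z$, let
$$
\|b\|_j=\sup_p(1+|p|)^8\|b\|_{L^j(B(p))}\quad(j=1,4),\qquad[c]=\sup_p\|c\|_{L^{4/3}(B(p))}.
$$
Elements of $C_c^\infty(Z)$ are called test functions. We use the following spaces.

- $Y$ is the closure of the test functions in $\|\cdot\|_4$, and $Y_1=\{s:\cosh(\Delta\eta)s\in Y\}$.
- $X=\{h:\hat h\in Y\}$. It contains all smooth functions that decrease rapidly together with their derivatives.
- $A_0$ is defined like $X$, with $\|\cdot\|_1$ in place of $\|\cdot\|_4$. We put $A=\mathbb C\oplus A_0$ and write $h(\infty)$ for the constant term of $h\in A$.

Fix a cover of $Z$ by discs $B(k_j)$ with bounded overlap. The convolution of $(1+|p|)^{-8}$ with itself is $O((1+|p|)^{-8})$. Young's inequality on these discs therefore gives
$$
\|h_1h_2\|_A\le C\|h_1\|_A\|h_2\|_A,\qquad\|h_1h_2\|_X\le C\|h_1\|_A\|h_2\|_X.
$$
By Hölder's inequality, a multiplier $c$ maps $X$ into $A_0$ with norm at most $[c]$. These bounds are uniform in $\Delta\in[0,1]$. If $h_j$ and $Sh_j$ lie in $A$, the convolution formula gives $S(h_1h_2)=Sh_1\,Sh_2$, and likewise for the other shifts.

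We shall use two general facts.

**(W)** Let $A(\mathfrak B)$ be the analogue of $A$ with values in a unital Banach algebra $\mathfrak B$. An element that is invertible at every $(n,y)$ and at infinity is invertible in $A(\mathfrak B)$.

For the plain $L^1$ norm, this is the Wiener lemma of Bochner and Phillips [13]. It passes to our dense subalgebra by Brandenburg's argument [14]: the inequality $\|b*b\|_1\le C\|b\|_1\|b\|_{L^1}$ shows that the two spectral radii agree. In particular, $\log W\in X$ and $g^{\pm1},f^{\pm1}\in A$ depend real-analytically on $q\in X$ as long as $W>0$.

**(P)** Let a real-analytic map be defined on a connected neighbourhood of $0$ in $Y$ or $Y_1$. If it vanishes at all sufficiently small multiples of each test function, then it vanishes identically.

This holds because the Taylor coefficients at $0$ vanish on a dense set.

Call $q$ *regular* if $\hat q$ is continuous and $\sup(1+|p|)^8\mathrm e^{10|p|}|\hat q|$ is sufficiently small. The multilinear estimates of this section remain true with the extra submultiplicative weight $\mathrm e^{10|p|}$. For regular $q$, all Neumann series below therefore converge in the weighted spaces, and the calculations of sections 2 and 3 are legitimate. Principle (P) will reduce identities to this case.

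**Theorem 4.1.** *For $\sigma=-1$, let $\mathcal U=\{q\in X:\Delta\sup|q|<1\}$ and $\mathcal V=Y$. For $\sigma=1$, let $\mathcal V$ be a sufficiently small ball about $0$ in $Y$, and let $\mathcal U$ be the open set defined in subsection 4.4, which contains a ball about $0$ in $X$. Both radii are independent of $\Delta$. Let*
$$
\mathcal D=\{q\in\mathcal U:\ Sq\in X,\ \bar S(gq)\in X\}
$$
*be the domain of $V$. Then the map $\mathcal F:q\mapsto s$ defined by (4.4) has the following properties.*

*(i) It is a real-analytic diffeomorphism of $\mathcal U$ onto $\mathcal V$, and*
$$
\int_Z|s|^2dp=\frac{\sigma}{4\pi^2\Delta}\sum_n\int\log\left(1+\sigma\Delta^2|q_n|^2\right)dy.\tag{4.1}
$$

*(ii) It maps $\mathcal D$ onto $\mathcal V\cap Y_1$.*

*(iii) For every $q(0)\in\mathcal D$, equation (3.3) has exactly one solution $q\in C^1(\mathbb R;X)$ with values in $\mathcal D$. It is*
$$
q(t)=\mathcal F^{-1}\left(\mathrm e^{\mathrm i\omega t}\mathcal Fq(0)\right),\qquad\omega(p)=\frac4{\Delta^2}\operatorname{Re}\left[a(\cosh\Delta p-1)\right].\tag{4.2}
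$$
*This formula is the unique continuous extension of the flow to $\mathcal U$. The flows with different values of $a$ commute, and $|s(p)|$ is conserved for almost every $p$.*

The restriction $\Delta\sup|q|<1$ says that $W>0$, as for the defocusing Ablowitz–Ladik lattice. The rest of this section proves the theorem.

### 4.2 The direct problem

Let $q_p=e_{-p}q$, $r_p=e_pr$ and $G_p=e_p\bar D^{-1}e_{-p}$. The operator $G_p$ is the multiplier $k\mapsto c(p^*-k^*)$. We look for $M_p,\nu_p\in A$ with
$$
M_p=G_p(q\nu_p),\qquad\nu_p=1+D^{-1}(rM_p).\tag{4.3}
$$
Equivalently, $(I-K_p)\nu_p=1$, where $K_p=D^{-1}rG_pq$. The function $\mu_p=e_{-p}M_p$ satisfies $\bar D\mu_p=q_p\nu_p$ and $D\nu_p=r_p\mu_p$. The scattering data are
$$
s(p)=\widehat{q\nu_p}(p)=\hat q(p)+\int\hat q(p-k)c(k)\widehat{rM_p}(k)\,dk.\tag{4.4}
$$

**Proposition 4.2.** *Let $0\le\Delta\le1$ and $q\in X$. Assume that $\|q\|_X$ is small, or that $\sigma=-1$ and $\kappa:=\Delta\sup|q|<1$. Then $I-K_p$ is invertible on $A$, with inverse bounded uniformly in $p$. For $h\in X$, the functions $\widehat{h\nu_p}(p)$ and $\widehat{hS\nu_p}(p)$ belong to $Y$ and depend real-analytically on $(h,q)$.*

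Since $\|K_p\|\le C\|q\|_X^2$, small potentials are covered by the Neumann series. For the defocusing case we prove invertibility in three steps. A fourth step gives the last assertion.

*Step 1: compactness.* The operator $K_p$ is norm continuous in $p$, because translation of $c$ is continuous in the norm $[\,\cdot\,]$. If $\hat q$ is a test function, the Fourier kernel of $K_p$ is $c(k)H_p(k,l)$, where
$$
H_p(k,l)=\int\hat r(k-k')\,c(p^*-k'^*)\,\hat q(k'-l)\,dk'.
$$
This function is continuous and vanishes for large $|k-l|$. It is bounded by $C\min(1,\mathrm e^{-\Delta\operatorname{Re}(p-k)})$ if $\Delta>0$, and by $C/(1+|p-k|)$ if $\Delta=0$.

Combining this with the bounds on $c(k)$, we see that the part of $K_p$ with $|k|>L$ tends to zero in norm as $L\to\infty$. The remaining part is a norm limit of finite-rank operators, so $K_p$ is compact. The same bounds give $\|K_p\|\to0$ as $\eta\to+\infty$, or as $|p|\to\infty$ if $\Delta=0$. Both conclusions extend to $q\in X$ by density.

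*Step 2: injectivity.* Suppose $\nu=K_p\nu$ and put $\mu=\bar D^{-1}(q_p\nu)$. Then $\psi=\mu\pm\nu^*\in A_0$ satisfies $\bar D\psi=\pm q_p\psi^*$. Renaming $\pm q_p$ as $q$, we must show that $\psi=0$.

Let $\Phi$ be given by (2.3), let $z=x+\mathrm iy$, and put
$$
\Psi=\Phi+\beta\Phi^*,\qquad\beta=\bigl(x-(n-1)\Delta\bigr)q_n(y)\quad\text{for }(n-1)\Delta<x\le n\Delta.
$$
For $\Delta=0$, take $\Psi=\psi$. The equation $\bar S\psi=\psi+\Delta q\psi^*$ says that $\Psi$ is continuous across the lines. Since $\psi,\bar S\psi\in A_0$, the function $\Psi$ is Lipschitz and tends to zero at infinity. Since $c$ is uniformly locally in $L^{12/7}$, the transforms of $\psi$ and $\bar S\psi$ lie in $L^{6/5}$. Hence $\Psi\in L^6(\mathbb C)$ by the Hausdorff–Young inequality.

Inside each strip, $\Psi_z=\Phi'+\beta_z\Phi^*$ and $\Psi_{z^*}=\beta(\Phi')^*+\beta_{z^*}\Phi^*$. Therefore
$$
|\Psi_{z^*}|\le\kappa|\Psi_z|+\gamma|\Psi|,\qquad\gamma=\frac{|\beta_z|+|\beta_{z^*}|}{1-\kappa}\in L^2(\mathbb C).
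$$
For $\Delta=0$ this holds with $\gamma=|q|/2$. Consequently the Jacobian $J=|\Psi_z|^2-|\Psi_{z^*}|^2$ satisfies $|\nabla\Psi|^2\le C(J+\gamma^2|\Psi|^2)$.

We now use a logarithmic estimate, an idea found in [15]. For $\delta>0$, the function $w=\log_+(|\Psi|/\delta)$ is Lipschitz with compact support, and the form $d\arg\Psi$ is closed near that support. Hence
$$
\int_{|\Psi|>\delta}\frac J{|\Psi|^2}=\int dw\wedge d\arg\Psi=0.
$$
Letting $\delta\to0$, we get $\int_{\Psi\ne0}|\nabla\Psi|^2/|\Psi|^2\le C\|\gamma\|_{L^2}^2$.

Let $m_j$ be the area of $\{|\Psi|>\mathrm e^{-j}\}$, and let $w_j=\min\{1,\log_+(\mathrm e^{j+1}|\Psi|)\}$. The last bound gives $\sum_j\|\nabla w_j\|_{L^2}^2<\infty$. Sobolev's inequality gives
$$
m_j\le\|w_j\|_{L^2}^2\le\|\nabla w_j\|_{L^1}^2\le m_{j+1}\|\nabla w_j\|_{L^2}^2.
$$
If $\Psi\not\equiv0$, then $m_{j+1}/m_j\to\infty$. This contradicts $m_j\le\mathrm e^{6j}\|\Psi\|_{L^6}^6$. Thus $\psi=0$, and $I-K_p$ is invertible for every $p$.

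*Step 3: the end $\eta\to-\infty$, for $\Delta>0$.* Put $\Lambda=\mathrm e^{\Delta p^*}$. For $M,\nu\in A_0$ and $b_1,b_2\in X$, consider
$$
\Lambda\bar SM=M+\Delta q\nu+b_1,\qquad S\nu=\nu+\Delta rM+b_2.\tag{4.5}
$$
For large positive $\eta$ we have $\|K_p\|\le1/2$, so
$$
\|M\|_A+\|\nu\|_A\le C(\|b_1\|_X+\|b_2\|_X).\tag{4.6}
$$
Now set $M'=\Lambda\bar S(M/g^*)$, $\nu'=S(\nu/g)$, $q'=-qg/g^*$ and $r'=\epsilon q'^*$. Inverting the matrix $\left(\begin{smallmatrix}1&\Delta q\\\Delta r&1\end{smallmatrix}\right)$ in (4.5), whose determinant is $W$, gives
$$
\Lambda^{-1}\bar S^{-1}M'=M'+\Delta q'\nu'+b_1',\qquad S^{-1}\nu'=\nu'+\Delta r'M'+b_2',
$$
with $\|b'\|_X\le C\|b\|_X$. After the reflection $(n,y)\to(-n,-y)$, this is a system of the form (4.5) at the point $-p$. Its left-hand sides are $M/g^*$ and $\nu/g$, so (4.6) also holds for large negative $\eta$.

If $(I-K_p)\nu=h$, then $(G_p(q\nu),\nu-h)$ solves (4.5) with $b=(\Delta qh,0)$. Hence the inverses are bounded near both ends of $Z$. By continuity they are bounded on all of $Z$.

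*Step 4: the scattering data.* Let $b_p$ be a bounded continuous family in $X$. Then
$$
\Bigl\|\int\hat h(p-k)c(k)\hat b_p(k)\,dk\Bigr\|_4\le C[c]\,\|h\|_X\sup_p\|b_p\|_X.\tag{4.7}
$$
Indeed, by Hölder's inequality, the integral is at most
$$
\sup_p\|b_p\|_X\sum_j(1+|k_j|)^{-8}\|c\,\hat h(p-\cdot)\|_{L^{4/3}(B(k_j))}.
$$
By Minkowski's inequality, the last factor has $L^4(B(p_0))$ norm in $p$ at most $C[c]\|h\|_X(1+|p_0-k_j|)^{-8}$. Summing over $j$ proves (4.7).

We apply (4.7) with $b_p=rM_p$, using the kernel $c$ for $\nu_p$ and the kernel $c+\Delta$ for $S\nu_p$. Analyticity follows because $q\mapsto(K_p)_p$ is a bounded quadratic map into the Banach algebra of bounded continuous operator families, where inversion is analytic. Finally, the resulting functions decay exponentially if $\hat h$ is a test function and $q$ is regular. Applying (P) to their classes modulo $Y$, and then density in $h$, shows that they always lie in $Y$. This proves Proposition 4.2.

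### 4.3 The inverse problem

Let $\bar Z$ be $Z$ with the two points $\eta=\pm\infty$ added, or with one point added if $\Delta=0$. For $s\in Y$ and fixed $(n,y)$, define an antilinear operator on $C(\bar Z)$ by
$$
(T_sN)(p)=\int c(p^*-k^*)s(k)e_kN^*(k)\,dk.
$$
Its norm is at most $[c]\|s\|_*$, where $\|s\|_*:=\sum_j\|s\|_{L^4(B(k_j))}\le C\|s\|_4$. It is compact, since its kernel is a continuous map from $\bar Z$ to $L^1(Z)$. Also, $T_sN$ vanishes at $+\infty$ and $\partial_pT_sN=\pi se_pN^*$. We consider the system
$$
M=T_s\nu,\qquad\nu=1+\epsilon T_sM,\tag{4.8}
$$
and define
$$
\mathcal Is=\frac{\int se_p\nu^*\,dp}{1-\epsilon\Delta\int se_pM^*\,dp}.\tag{4.9}
$$
The denominator equals $\nu(-\infty)$, and $\Delta\,\mathcal Is=-M(-\infty)/\nu(-\infty)$.

**Proposition 4.3.** *Let $0\le\Delta\le1$ and $s\in Y$. Assume that $\|s\|_4$ is small, or that $\sigma=-1$. Then $I-\epsilon T_s^2$ is invertible, with a bound that depends only on $\|s\|_*$. The map $s\mapsto\mathcal Is\in X$ is real-analytic. If $\sigma=-1$, then $\Delta\sup|\mathcal Is|<1$.*

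For small $s$, the Neumann series gives invertibility and $\nu(-\infty)\ne0$. For $\sigma=-1$ we use Vekua's similarity principle [16]. Write $b=se_k$ and $T=T_s$. If $N-TN=h$, then $N'=N-h$ satisfies $\partial_pN'=\pi b(N'^*+h^*)$. Put
$$
\theta(p)=\int c(p^*-k^*)\,b\,\frac{N'^*}{N'}\,dk,
$$
where the quotient is $0$ at the zeros of $N'$. A bounded antiholomorphic function on $Z$ is constant, so
$$
\mathrm e^{-\theta}N'=\int c(p^*-k^*)\,\mathrm e^{-\theta}bh^*\,dk.
$$
Hence $\|N\|\le(1+m\mathrm e^{2m})\|h\|$ with $m=[c]\|s\|_*$. By the Fredholm alternative, $I-T$ is invertible. The same argument applies to $I+T$, and so $I-T^2$ is invertible.

For $\lambda\in\mathbb C\setminus\{0\}$, the function $N=\lambda\nu+\lambda^*M$ solves $N=\lambda+TN$. Forming $\theta$ with $N$ in place of $N'$ gives $N=\lambda\mathrm e^\theta\ne0$. Since $\lambda$ is arbitrary, $|M|\ne|\nu|$ everywhere on $\bar Z$. At $+\infty$ we have $(M,\nu)=(0,1)$, so $|M|<|\nu|$ on $\bar Z$. Therefore $\nu(-\infty)\ne0$ and $\Delta|\mathcal Is|<1$ at every point.

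It remains to control the dependence on $(n,y)$. For $h,s\in Y$,
$$
T_hT_s=\int e_l\,c(l)E_l\,dl,\qquad(E_lN)(p)=\int c(p^*-k^*-l^*)h(k+l)s^*(k)N(k)\,dk.
$$
We have $\|E_l\|\le[c]\sum_j\|h(\cdot+l)s\|_{L^4(B(k_j))}$. By Fubini's theorem, this has $L^4(B(l_0))$ norm in $l$ at most $C(1+|l_0|)^{-8}\|h\|_4\|s\|_4$. Thus $(h,s)\mapsto T_hT_s$ is a bounded real-bilinear map into $A_0(\mathfrak B)$, where $\mathfrak B$ is the algebra of bounded operators on $C(\bar Z)$.

By (W), $\nu=(I-\epsilon T_s^2)^{-1}1$ lies in $A(C(\bar Z))$ and depends analytically on $s$. It follows that, for $h\in Y$,
$$
\int he_p\nu^*\,dp\in X,\qquad\Delta\int he_pM^*\,dp=-(T_hT_s\nu)(-\infty)\in A_0,\tag{4.10}
$$
with analytic dependence on $(h,s)$. For the first integral, note that its Fourier transform is dominated by $|h|+|h|*\|\widehat{\nu^*-1}\|_{C(\bar Z)}$. By (W) again, $1/\nu(-\infty)\in A$, so $\mathcal Is\in X$. Elements of $X$ are continuous and vanish at infinity, so the pointwise bound gives $\Delta\sup|\mathcal Is|<1$. This proves Proposition 4.3.

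### 4.4 Inversion and the Plancherel identity

Let $\hat q$ be a small multiple of a test function. Then $q_p$ and $r_p$ are smooth $X$-valued functions of $p$, so the solution of (4.3) is smooth in $p$. Since $\partial_pc(p^*-k^*)=\pi\delta(p-k)$, we have
$$
\partial_pG_p(qh)=\pi\widehat{qh}(p)\,e_p\qquad(h\in A).
$$
It follows that $(I-K_p)\partial_p\nu_p=\pi s(p)D^{-1}r_p$.

On the other hand, conjugating (4.3) gives
$$
\epsilon\mu_p^*=D^{-1}(r_p\nu_p^*),\qquad\nu_p^*=1+\bar D^{-1}(q_p\,\epsilon\mu_p^*),
$$
and hence $(I-K_p)\epsilon\mu_p^*=D^{-1}r_p$. Comparing the two equations, and then differentiating $M_p=G_p(q\nu_p)$, we obtain
$$
\partial_p\nu_p=\epsilon\pi se_pM_p^*,\qquad\partial_pM_p=\pi se_p\nu_p^*.
$$

As an operator from $X$ to $A_0$, $G_p$ tends strongly to $0$ as $\eta\to+\infty$ and to $-\Delta$ as $\eta\to-\infty$. By the Neumann series, $(M_p,\nu_p)\to(0,1)$ at $+\infty$. At $-\infty$, the limit of $\nu_p$ is the unique solution of $\nu=1-\Delta D^{-1}(qr\nu)$, which is $g$. The limit of $M_p$ is therefore $-\Delta qg$.

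Liouville's theorem now shows that $(M_p,\nu_p)$ solves (4.8). Evaluating (4.8) at $-\infty$ gives
$$
gq=\int se_p\nu_p^*\,dp,\qquad g=1-\epsilon\Delta\int se_pM_p^*\,dp.\tag{4.11}
$$
Thus $\mathcal I\mathcal Fq=q$.

Let $\sigma=-1$. By (P), the identity $\mathcal I\mathcal Fq=q$, the formulas (4.11) and the agreement of the solutions of (4.3) and (4.8) hold on the convex set $\mathcal U$. The derivative of $\mathcal F$ at $0$ is the Fourier transform, so the image of $\mathcal F$ contains a neighbourhood of $0$. Hence $\mathcal F\mathcal Is=s$ near $0$, and by analyticity on all of $Y$.

For $\sigma=1$, choose $\delta>0$ independent of $\Delta$ so that, on the balls of radius $8\delta$, both maps are defined and at most double the norm. The same argument applies on the balls of radius $4\delta$. We take
$$
\mathcal V=\{\|s\|_4<2\delta\},\qquad\mathcal U=\{\|q\|_X<4\delta:\mathcal Fq\in\mathcal V\}=\mathcal I(\mathcal V).
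$$
This set contains the ball of radius $\delta$.

To prove (4.1), let $\mathcal R$ be the set of $h\in A$ such that $\bar Dh\in X$ has a bounded continuous Fourier transform. Put $\operatorname{Res}h=\widehat{\bar Dh}(0)$. The rule $\bar D(h_1h_2)=(\bar Dh_1)h_2+(\bar Sh_1)\bar Dh_2$ shows that $\mathcal R$ is a Banach algebra in its natural norm. Moreover,
$$
\operatorname{Res}(h_1h_2)=h_1(\infty)\operatorname{Res}h_2+h_2(\infty)\operatorname{Res}h_1.\tag{4.12}
$$
It suffices to check this for $h_1,h_2\in A_0$. In that case the left-hand side is
$$
\frac1\Delta\int\left[(\mathrm e^{-\Delta k^*}-1)+\mathrm e^{-\Delta k^*}(\mathrm e^{\Delta k^*}-1)\right]\hat h_1(k)\hat h_2(-k)\,dk=0.
$$

For regular $q$, we have $\operatorname{Res}\mu_p=s(p)$. By (4.11), $g^*=1-\epsilon\Delta\int s^*\mu_p\,dp$, so $\operatorname{Res}g^*=-\epsilon\Delta\int|s|^2dp$. By (4.12) and the exponential series,
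$$
\operatorname{Res}g^*=\operatorname{Res}\log g^*=\Delta^{-1}\widehat{\log W}(0).
$$
Equating the two expressions gives (4.1), and (P) extends it to $\mathcal U$. This proves part (i).

### 4.5 The domain and the time evolution

From the linear problem and $\bar Sg^*=f$, we get $\bar D(\mu_p/g^*)=(q_p/f)S\nu_p$. Applying (4.12) for regular $q$, and then (P), gives a second formula for the scattering data:
$$
s(p)=\bigl[(q/f)S\nu_p\bigr]^\wedge(p).
$$
Let $q\in\mathcal D$. By (3.4), $S^{-1}(q/f)\in X$. Distributing the exponential over the convolutions in the two formulas for $s$, we find
$$
\mathrm e^{\Delta p}s(p)=\bigl[(Sq)S\nu_p\bigr]^\wedge(p),\qquad\mathrm e^{-\Delta p}s(p)=\bigl[S^{-1}(q/f)\,\nu_p\bigr]^\wedge(p).
$$
Both functions lie in $Y$ by Proposition 4.2, so $s\in Y_1$.

Conversely, let $s\in\mathcal V\cap Y_1$ and $q=\mathcal Is$. Since $\bar S\nu_p^*=\nu_p^*+\epsilon\Delta qM_p^*$, formulas (4.11) give
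$$
\bar S(gq)=\int\mathrm e^{-\Delta p^*}se_p(\nu_p^*+\epsilon\Delta qM_p^*)\,dp,\qquad\bar S^{-1}q=\int\mathrm e^{\Delta p^*}se_p\nu_p^*\,dp.
$$
To check the second formula, apply $\bar S$ to its right-hand side; the result is $gq+q(1-g)=q$. By (4.10), both expressions lie in $X$. This proves part (ii). Together with (3.4), it also shows that $s\mapsto V(\mathcal Is)$ is real-analytic from $\mathcal V\cap Y_1$ to $X$.

We next prove that
$$
d\mathcal F(q)\,V(q)=\mathrm i\omega\,\mathcal Fq\qquad(q\in\mathcal D).\tag{4.13}
$$
By (P) in the space $Y_1$, we may take $q=\mathcal Is$ with $s$ a small multiple of a test function. The weighted Neumann series for (4.8) shows that such a $q$ is regular. Its transform is continuous because it is obtained by integrating translates of $s$, multiplied by continuous functions, against integrable densities.

With $z=n\Delta+\mathrm iy$, the pair $(\psi,\phi)=(\mathrm e^{pz/2}\mu_p,\ \mathrm e^{p^*z^*/2}\nu_p)$ solves (2.2). Let a dot denote the derivative in the direction $V(q)$. Subtract from $(\dot\psi,\dot\phi)$ the time evolution prescribed in Proposition 3.1. The difference is again a solution of (2.2), and we write it as $(\mathrm e^{pz/2}\tilde\mu,\ \mathrm e^{p^*z^*/2}\tilde\nu)$. Explicitly,
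$$
\begin{aligned}
\tilde\mu=\dot\mu_p&-\frac{\mathrm ia}{\Delta^2}\left[\mathrm e^{\Delta p}S\mu_p+(u-2)\mu_p+\mathrm e^{-\Delta p}vS^{-1}\mu_p\right]\\
&+\frac{\mathrm ia^*}{\Delta}e_{-p}\left[(\bar S^{-1}q)\nu_p-\mathrm e^{-\Delta p^*}v^*q\bar S^{-1}\nu_p\right].
\end{aligned}
$$
Thus $\tilde\mu\in A_0$. From (2.4) and (2.6), $\tilde\nu\in A$ and $\tilde\nu(\infty)=\mathrm i\Omega^*$, where $\Omega=2a(\cosh\Delta p-1)/\Delta^2$. Uniqueness for (4.3) gives $\tilde\mu=\mathrm i\Omega^*\mu_p$.

Now apply $\operatorname{Res}$. The second line contributes nothing, because its Fourier transform is continuous at $0$. We have $\operatorname{Res}S^{\pm1}\mu_p=s$, $u(\infty)=0$ and $v(\infty)=1$. Hence (4.12) gives $\dot s-\mathrm i\Omega s=\mathrm i\Omega^*s$, which is (4.13).

By (4.13), any solution of (3.3) in the stated class satisfies $s_t=\mathrm i\omega s$, and so it is given by (4.2). Conversely, let $s\in\mathcal V\cap Y_1$. Since $|\omega|\le C\cosh\Delta\eta$, the curve $\mathrm e^{\mathrm i\omega t}s$ stays in $\mathcal V\cap Y_1$ and is $C^1$ in $Y$. Its image under $\mathcal I$ solves (3.3), because $d\mathcal F$ is invertible. The remaining assertions follow from (4.2) and the density of $Y_1$ in $Y$. This completes the proof of Theorem 4.1.

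## 5 Convergence to the continuous system

For $\Delta=0$, formulas (4.4) and (4.9) define the classical scattering maps $\mathcal F_0$ and $\mathcal I_0$. We use the following known result [9, 10]. Let $q^0$ be a Schwartz function on $\mathbb R^2$, with $\hat q^0$ small in $L^1\cap L^\infty$ if $\sigma=1$. Then the solution of (1.2) with initial value $q^0$ and decaying $F$ is global and is given by
$$
q(t)=\mathcal I_0\left(\mathrm e^{\mathrm i\omega_0t}s^0\right),\qquad s^0=\mathcal F_0q^0,\qquad\omega_0=2\operatorname{Re}(ap^2).
$$

**Theorem 5.1.** *Let $q^0$ be a Schwartz function. If $\sigma=1$, assume that $\sup(1+|p|)^8|\hat q^0|$ is below a fixed small constant. Let $q^\Delta(t)$ be the flow (4.2) with $q_n^\Delta(y,0)=q^0(n\Delta,y)$. Then there are constants $\Delta_0>0$ and $C$, depending only on $q^0$ and $a$, such that*
$$
\sup_{t\in\mathbb R}\ \sup_{n,y}\left|q_n^\Delta(y,t)-q(n\Delta,y,t)\right|\le C\Delta\qquad(0<\Delta\le\Delta_0).
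$$
*The same holds if the frequencies $|p|>1/(4\Delta)$ are removed from $q^0$ before sampling. In that case $q^\Delta(0)\in\mathcal D$, so $q^\Delta$ is a $C^1$ solution of (3.3).*

For the truncated datum, the norm with the extra weight $\mathrm e^{\Delta|\eta|}$ is bounded uniformly in $\Delta$. For small $\Delta$, the series for $\log W$ and $g$ therefore converge in the weighted spaces, which gives $q^\Delta(0)\in\mathcal D$. We prove the estimate in three steps.

*Step 1: the scattering data.* Let $\rho=1/(4\Delta)$. Let $\hat q^\flat$ and $c^\flat$ be the restrictions of $\hat q^0$ and $1/p$ to $|p|\le\rho$, extended by zero. They can be regarded as functions on either $\mathbb C$ or $Z$.

Sampling periodizes the Fourier transform. Hence both $\hat q^0$ and $\hat q^\Delta(0)$ differ from $\hat q^\flat$ by $O(\Delta)$ in $\|\cdot\|_4$, and $q^\Delta(0)\in\mathcal U$ for small $\Delta$. Also $[c-c^\flat]=O(\Delta)$ in both settings. Form $K_p^\flat$ from $q^\flat$ and $c^\flat$. Then $\|K_p-K_p^\flat\|=O(\Delta)$ uniformly in $p$, both on the plane and on the cylinder.

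The operator $K_p^\flat$ vanishes unless $|p|\le3\rho$. It involves only frequencies of modulus at most $3\rho$, and its range lies in the subspace $E\subset A_0$ of frequencies at most $\rho$. These discs embed isometrically in $Z$, so $K_p^\flat$ is the same operator in the two settings.

By Proposition 4.2 with $\Delta=0$, the inverses $(I-K_p^\flat|_E)^{-1}$ are uniformly bounded for small $\Delta$. The identity
$$
(I-K_p^\flat)^{-1}=I+(I-K_p^\flat|_E)^{-1}K_p^\flat
$$
transfers this bound to the cylinder. The two truncated problems have the same scattering data $s^\flat$, supported in $|p|\le2\rho$. With $s^\Delta=\mathcal Fq^\Delta(0)$, the resolvent identity and (4.7) give
$$
\|s^\Delta-s^\flat\|_4+\|s^0-s^\flat\|_4=O(\Delta).
$$
Let $\chi(\zeta)$ be a smooth cutoff equal to $1$ for $|\zeta|\le1/2$ and to $0$ for $|\zeta|\ge1$. Put $\tilde s(p)=\chi(\Delta p)s^0(p)$. Since $\chi(\Delta p)s^\flat=s^\flat$, both $s^\Delta$ and $s^0$ differ from $\tilde s$ by $O(\Delta)$.

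*Step 2: reconstruction and times $|t|\le1/\Delta$.* By Proposition 4.3, the two integrals in (4.9) are Lipschitz functions of $s$ in the norm $\|\cdot\|_*$ on the bounded sets concerned. The constants do not depend on $\Delta$, $n$, $y$ or $t$, and the denominator is $1+O(\Delta)$.

For data supported in $|p|\le1/\Delta$, the system (4.8) closes on that disc, with the same bound on the inverse. There the kernel $c(p^*-k^*)$ differs from $1/(p^*-k^*)$ by $O(\Delta)$. Consequently, uniformly in space and time,
$$
q^\Delta(t)=\mathcal I_0(\mathrm e^{\mathrm i\omega t}\tilde s)+O(\Delta),\qquad q(t)=\mathcal I_0(\mathrm e^{\mathrm i\omega_0t}\tilde s)+O(\Delta).\tag{5.1}
$$
On the disc, $|\omega-\omega_0|\le C\Delta^2|p|^4$, and $\||p|^4\tilde s\|_*\le C\|s^0\|_4$. The two main terms in (5.1) therefore differ by $O(\Delta^2|t|)$. This proves the estimate for $|t|\le1/\Delta$.

*Step 3: times $|t|\ge1/\Delta$.* It suffices to show that each main term in (5.1) is $O(1/|t|)$, uniformly in $\Delta$ and in space.

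Differentiating $q_p$ or $r_p$ with respect to $\xi$ or $\eta$ multiplies the potential by $\pm\mathrm ix$ or $\pm\mathrm iy$. Since $q^0$ is a Schwartz function, Proposition 4.2 and (4.7) show that all derivatives of $s^0$ have finite norm $\|\cdot\|_4$. Let $\|h\|_F$ denote the $L^1(\mathbb R^2)$ norm of the inverse Fourier transform of $h$, normalized to be submultiplicative. It is invariant under translations and dilations, so $\|\tilde s\|_F\le C$.

For $h$ supported in $|k|\le1/\Delta$, we claim that
$$
\Bigl|\int h(k)\mathrm e^{\mathrm i\omega t}e_k\,dk\Bigr|\le\min\left\{\|h\|_{L^1},\ C|t|^{-1}\|h\|_F\right\}.\tag{5.2}
$$
To see this, take a smooth $\chi_1$ equal to $1$ on $|\zeta|\le1$ and supported in $|\zeta|\le3/2$. In the variable $\zeta=\Delta k$, the phase $\omega t$ is $t/\Delta^2$ times $4\operatorname{Re}[a(\cosh\zeta-1)]$. This function has Hessian determinant $-16|a\cosh\zeta|^2$, which is nonzero for $|\zeta|<\pi/2$. The stationary phase bound, which is uniform under linear changes of the phase [17, Ch. VIII], gives
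$$
\sup_{(x,y)\in\mathbb R^2}\Bigl|\int\chi_1(\Delta k)\mathrm e^{\mathrm i\omega t}e_k\,dk\Bigr|\le C\Delta^{-2}\frac{\Delta^2}{|t|}=\frac C{|t|}.
$$
Convolving with the inverse transform of $h$ proves (5.2). The same argument applies to $\omega_0$.

Put $b=\tilde s\,\mathrm e^{\mathrm i\omega t}e_k$. Decompose $1/(k-p)$, or its conjugate, into smooth pieces supported where $|k-p|\sim2^j$, $j\in\mathbb Z$. Each piece has $L^1$ norm $O(2^j)$ and $F$-norm $O(2^{-j})$. By (5.2),
$$
\sup_p\left(\Bigl|\int\frac{b(k)\,dk}{k-p}\Bigr|+\Bigl|\int\frac{b(k)\,dk}{k^*-p^*}\Bigr|\right)\le C\sum_j\min\left(2^j,\frac{2^{-j}}{|t|}\right)\le\frac C{|t|^{1/2}}.\tag{5.3}
$$
Let $T$ be the planar operator with data $\mathrm e^{\mathrm i\omega t}\tilde s$. By (5.3) and Proposition 4.3,
$$
M=(I-\epsilon T^2)^{-1}T1=O(|t|^{-1/2}).
$$
Substituting $\nu=1+\epsilon TM$ in (4.9) with $\Delta=0$, we obtain
$$
\mathcal I_0(\mathrm e^{\mathrm i\omega t}\tilde s)=\int b\,dk+\epsilon\int b^*(p)M(p)\left[\int\frac{b(k)\,dk}{k-p}\right]dp.
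$$
The first term is $O(1/|t|)$ by (5.2). The second is $O(1/|t|)$ by (5.3) and the bound on $M$. The case of $\omega_0$ is identical, and Theorem 5.1 follows.

## 6 Concluding remarks

By letting complex conjugation exchange the two shifts in (2.2), we obtained the integrable semi-discretization (3.1) of the type of Davey–Stewartson system omitted in [2, 3]. Together with those papers, this covers all three types. The transform $\mathcal F$ solves the initial-value problem, and the solutions approximate those of (1.2) to order $\Delta$ for all time.

Two limitations remain. First, in the focusing case the Lax pair holds without restriction, but Theorems 4.1 and 5.1 are proved only for small data.

Second, unlike the systems in [2, 3], the system (3.1) contains imaginary shifts in $y$. Its dispersion relation $\omega$ is harmonic, as $\omega_0$ is. A harmonic function of polynomial growth on the cylinder is affine in $\eta$, so no approximation of $\omega_0$ by operators of finite order in $y$ can keep this property. We do not claim that this rules out every integrable semi-discretization of (1.1) that is local in $y$.

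## References

[1] A. Davey and K. Stewartson, On three-dimensional packets of surface waves, Proc. R. Soc. Lond. A 338 (1974) 101.

[2] T. Tsuchida, Integrable semi-discretizations of the Davey–Stewartson system and a (2+1)-dimensional Yajima–Oikawa system. I, arXiv:1904.07924.

[3] T. Tsuchida, Integrable semi-discretizations of the Davey–Stewartson system and a (2+1)-dimensional Yajima–Oikawa system. II, arXiv:2007.10382.

[4] Gegenhasi, X.-B. Hu and D. Levi, On a discrete Davey–Stewartson system, arXiv:nlin/0604066.

[5] T. Tsuchida and A. Dimakis, On a (2+1)-dimensional generalization of the Ablowitz–Ladik lattice and a discrete Davey–Stewartson system, arXiv:1103.4953.

[6] Y. Kodama, M. J. Ablowitz and J. Satsuma, Direct and inverse scattering problems of the nonlinear intermediate long wave equation, J. Math. Phys. 23 (1982) 564.

[7] B. G. Konopelchenko and W. K. Schief, Conformal geometry of the (discrete) Schwarzian Davey–Stewartson II hierarchy, Glasgow Math. J. 47A (2005) 121.

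[8] A. S. Fokas and M. J. Ablowitz, On the inverse scattering transform of multidimensional nonlinear equations related to first-order systems in the plane, J. Math. Phys. 25 (1984) 2494.

[9] R. Beals and R. R. Coifman, Linear spectral problems, non-linear equations and the $\bar\partial$-method, Inverse Problems 5 (1989) 87.

[10] L.-Y. Sung, An inverse scattering transform for the Davey–Stewartson II equations, I–III, J. Math. Anal. Appl. 183 (1994) 121, 289, 477.

[11] P. A. Perry, Global well-posedness and long-time asymptotics for the defocussing Davey–Stewartson II equation in $H^{1,1}(\mathbb R^2)$, arXiv:1110.5589.

[12] A. Nachman, I. Regev and D. Tataru, A nonlinear Plancherel theorem with applications to global well-posedness for the defocusing Davey–Stewartson equation and to the inverse boundary value problem of Calderón, arXiv:1708.04759.

[13] S. Bochner and R. S. Phillips, Absolutely convergent Fourier expansions for non-commutative normed rings, Ann. of Math. 43 (1942) 409. For the general form, see A. Lebow, Maximal ideals in tensor products of Banach algebras, Bull. Amer. Math. Soc. 74 (1968) 1020.

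[14] L. H. Brandenburg, On identifying the maximal ideals in Banach algebras, J. Math. Anal. Appl. 50 (1975) 489.

[15] I. Kangasniemi and J. Onninen, On the heterogeneous distortion inequality, arXiv:2102.03471; corrigendum, arXiv:2309.16723.

[16] I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.

[17] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
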